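# Randomization-based limit theory and valid inference in blocked fractional $2^K$ factorial experiments with arbitrarily many factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments with many two-level factors are usually run as regular fractions, often in blocks. Their analysis assumes that aliased interactions are negligible, and the available randomization-based limit theorems either keep the number of factors fixed or require every treatment combination to be run. We develop a limit theory for a randomly chosen regular fraction with $n$ units, any number of factors, and heterogeneous potential outcomes. Under a Lindeberg condition and growing block size, the usual effect estimators are asymptotically normal if and only if $o(n)$ effects reach the order $n^{-1/2}$ and the remaining part of the response surface has vanishing Gowers $U^3$ norm. Any $o(n)$ effects, of unknown location and order, drop out of the limit law without being modelled. When more effects reach the order $n^{-1/2}$, we obtain a Gaussian plus compound Poisson approximation. It holds when the interactions are concentrated below order one half of the binary logarithm of the block size, and this threshold is sharp. Under this approximation, randomization justifies confidence intervals read from the half-normal plot. With a slowly growing number of independent fractions, the approximation and the intervals require no assumption on the interactions.

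## 1 Introduction

Confounding (Fisher, 1942) and fractional replication (Finney, 1945; Box and Hunter, 1961) make it possible to study $K$ factors with far fewer than $2^K$ units. The price is aliasing: each contrast estimates a signed sum of many factorial effects. Standard practice ignores the aliased interactions and judges each contrast against the bulk of the others (Daniel, 1959; Lenth, 1989). This practice rests on a normal linear model and on the principles of effect sparsity and effect hierarchy.

Randomization-based inference dispenses with the linear model. Dasgupta, Pillai and Rubin (2015) formulated it for $2^K$ experiments, and Li and Ding (2017) supplied the central limit theorem (CLT). Liu, Ren and Yang (2024) proved a joint CLT for randomized block $2^K$ experiments and used covariates to reduce the limiting covariance. In their work $K$ is fixed and every block contains every treatment combination. Shi and Ding (2022) let $K$ grow, with every combination still run, so that $K\le\log_2 n$. Pashley and Bind (2023) and Chen (2026) treat fractions with $K$ fixed. Their intervals cover an alias sum, and they cover the effect itself when the aliased effects vanish.

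Choosing the fraction at random removes the bias due to aliasing (Dempster, 1960; Ehrenfeld and Zacks, 1961). However, the resulting treatment combinations satisfy many linear relations, so the existing CLTs do not apply. To our knowledge, the distribution of the aliasing error for large $K$ has not been determined. One can instead assign combinations independently, as in random balance designs (Satterthwaite, 1959) and conjoint experiments. A CLT is then immediate, but every other effect adds to the limiting variance.

Our first contribution is a limit theory for blocked random regular fractions, with no restriction on $K$. It includes a necessary and sufficient condition for joint asymptotic normality, a non-normal approximation when effect sparsity fails, and the sharp form of effect hierarchy under which that approximation holds. It also characterizes when the unadjusted estimator matches an oracle that knows all other effects.

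Our second contribution is inference from an unreplicated fraction. We show that the empirical distribution of the contrasts gives valid intervals whenever the approximation holds. We then give a design for which it holds for every pattern of interactions.

Two ideas come from other fields. The fact that a few large coefficients are unlikely to collide under random hashing underlies the count sketch (Charikar, Chen and Farach-Colton, 2002). It also explains the accuracy of median estimators for scrambled nets (Pan and Owen, 2023). Moment expansions over self-dual codes arise for random stabilizer states (Gross, Nezami and Walter, 2021), and Bittel and Leone (2025) control those moments by a quantity equivalent to the $U^3$ norm. Their work is the closest precedent for our Lemma S3. In our problem, codes of every dimension contribute, with weights that grow or decay as powers of $n$.

Section 2 sets up the experiment. Section 3 gives the limit theorems, Section 4 the confidence intervals, and Section 5 a discussion. All proofs are in the Supplementary Material that follows.

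## 2 Framework and notation

### 2.1 Potential outcomes and average factorial effects

There are $n=2^r$ units in $M=2^s$ blocks of size $b=n/M$, and $M=1$ is allowed. Blocks are labelled by $m\in\mathbb F_2^s$, and $i\in[m]$ means that unit $i$ lies in block $m$. Unit $i$ has a fixed potential outcome $Y_i(z)$ for each treatment combination $z\in\mathbb F_2^K$.

Write $\chi_w(x)=(-1)^{w\cdot x}$. A set of factors is a word $S\in\mathbb F_2^K$, and its order $|S|$ is its number of ones. The corresponding unit-level factorial effect is
$$\tau_i(S)=2^{-K}\sum_z\chi_S(z)Y_i(z),$$
which is half the conventional contrast. Its averages over block $m$ and over all units are $\tau_{[m]}(S)$ and $\tau(S)$.

Define the response surface on $\Gamma=\mathbb F_2^s\times\mathbb F_2^K$ and the residuals by
$$f(m,z)=b^{-1}\sum_{i\in[m]}Y_i(z),\qquad R_i(z)=Y_i(z)-f(m,z)\quad(i\in[m]).$$
Expand $f=\sum_w\theta(w)\chi_w$ over $w=(\eta,T)\in\mathbb F_2^s\times\mathbb F_2^K$. We identify $S$ with $(0,S)$, so that $\theta(S)=\tau(S)$. The coefficients with $\eta\ne0$ are block effects and block-by-treatment interactions. We call all the $\theta(w)$ effects.

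### 2.2 Notation

The symbol $E$ refers to the randomization. The symbol $\mathbb E$ denotes the uniform average over the argument of a function, and $\|g\|_p$ is the associated norm. For a real function $g$ on a finite vector space over $\mathbb F_2$, put $\hat g(w)=\mathbb E\,g\chi_w$ and
$$\|g\|_{U^3}^8=\mathbb E_{x,h_1,h_2,h_3}\prod_{\omega\in\{0,1\}^3}g(x+\omega_1h_1+\omega_2h_2+\omega_3h_3).$$
For $\delta>0$, define the set of large effects and the part of $f$ made of small effects by
$$\mathcal A_\delta=\{w:\sqrt n\,|\theta(w)|>\delta\},\qquad f_\delta=\sum_{w\notin\mathcal A_\delta}\theta(w)\chi_w .$$
Let $\mathcal E(\mathcal A)$ be the number of ordered quadruples in $\mathcal A$ with sum zero.

Everything, including $K$ and $M$, may depend on $n$. We write $X\approx X'$ when the Lévy–Prokhorov distance between the two laws tends to zero. A sequence is *asymptotically normal* if it is $\approx$ a sequence of possibly degenerate normal laws.

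### 2.3 The design and the contrast estimator

Index the runs by $u\in\mathbb F_2^r$. Run $u$ belongs to the block $m(u)$ given by its first $s$ coordinates. The randomization has two independent steps.

1. Draw $a\in\mathbb F_2^K$ and $B\in\mathbb F_2^{K\times r}$ with independent fair entries. Run $u$ uses the combination $z_u=a+Bu$.
2. Independently in each block, match units to runs uniformly at random.

If $K-r\to\infty$, then with probability tending to one this is a uniformly chosen regular fraction with random confounding. If $K$ is fixed and $b\to\infty$, then with probability tending to one it is the randomized block full factorial with equal allocation.

Let $Z_i$ be the combination received by unit $i$. The usual estimator is
$$\hat\tau(S)=n^{-1}\sum_i\chi_S(Z_i)Y_i(Z_i).$$
Fix a number $F$ and prespecified words $S_1,\dots,S_F$. Put $\boldsymbol\chi=(\chi_{S_1},\dots,\chi_{S_F})^{\mathsf T}$ and
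$$\boldsymbol\Delta=\sqrt n\,\{\hat\tau(S_j)-\tau(S_j)\}_{j\le F},\qquad \boldsymbol V=n^{-1}\sum_i\operatorname{cov}_z\{\boldsymbol\chi(z)R_i(z)\},$$
where $z$ is uniform.

**Proposition 1.** *We have $E\boldsymbol\Delta=\boldsymbol 0$ and $\operatorname{cov}(\boldsymbol\Delta)=n^{-1}\sum_i\operatorname{cov}_z\{\boldsymbol\chi(z)Y_i(z)\}$.*

This holds because the $Z_i$ are uniform and pairwise independent. The first two moments are therefore those of independent assignment. The limit law can be very different, because much of the variance can come from rare aliasing events.

## 3 Joint asymptotic distribution

### 3.1 Necessary and sufficient conditions for normality

**Condition 1.** (a) $b\to\infty$. (b) $n^{-1}\sum_i\|Y_i\|_2^2$ is bounded, and $n^{-1}\sum_i\mathbb E\{Y_i^2\,1(|Y_i|>\varepsilon\sqrt n)\}\to0$ for every $\varepsilon>0$.

The block size may grow arbitrarily slowly. Part (b) is Lindeberg's condition and holds for bounded outcomes.

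**Theorem 1.** *Under Condition 1, the following are equivalent.*

*(A) For some sequence of words $S$, $\sqrt n\{\hat\tau(S)-\tau(S)\}$ is asymptotically normal.*

*(B) $|\mathcal A_\delta|=o(n)$ for every $\delta>0$, and $\|f_1\|_{U^3}\to0$.*

*(C) For every $F$ and all sequences $S_1,\dots,S_F$,*
$$\boldsymbol\Delta\approx\mathcal N(\boldsymbol 0,\boldsymbol V+\boldsymbol\Lambda),\qquad\boldsymbol\Lambda=\mathbb E(\boldsymbol\chi\boldsymbol\chi^{\mathsf T}f_1^2).$$

The first half of (B) is the exact form of effect sparsity that normality requires. It does not force any effect to vanish, and the small effects may carry most of the variation. The second half excludes surfaces that resemble $(-1)^{q}$ for a quadratic form $q$ of high rank. Its failure first becomes visible in the eighth moment of the limit law.

### 3.2 Oracle efficiency

An oracle that knows every effect except $\tau(S_j)$ can subtract those effects before forming the $j$th contrast. Its error vector is $n^{-1/2}\sum_i\boldsymbol\chi(Z_i)R_i(Z_i)$, with covariance $\boldsymbol V$.

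**Corollary 1.** *Under Condition 1, $\boldsymbol\Delta\approx\mathcal N(\boldsymbol 0,\boldsymbol V)$ if and only if $\sum_w\min\{\theta(w)^2,1/n\}\to0$.*

Thus the design removes any $o(n)$ effects from the limit law. They need not be named or estimated, and there is no logarithmic cost in the number of candidates. For fixed $K$ there are only $M2^K=o(n)$ effects. In that case we recover the CLT of Liu, Ren and Yang (2024) for equal allocation and equal, growing blocks.

**Remark 1.** Under independent assignment no estimator has this property. Take $M=1$, $S\neq0$, $K-n\to\infty$ and $Y_i=\tau\chi_S+\chi_T+\epsilon_i$, with $T$ drawn uniformly and the $\epsilon_i$ drawn independently from $\mathcal N(0,1)$. There are at most three nonzero effects, and the oracle variance tends to one. With probability tending to one the $Z_i$ are linearly independent, and then the $\chi_T(Z_i)$ are independent fair signs. The data then form a location model for $\tau$ whose noise is a standard normal plus a sign. Its Fisher information is below one, so the local asymptotic minimax theorem rules out the oracle law.

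### 3.3 Many effects of order $n^{-1/2}$

Effect sparsity can fail in ordinary ways. For example, if $\binom K2/n\to\lambda>0$, all two-factor interactions may have size $n^{-1/2}$. The next condition allows this, and it is implied by (B).

**Condition 2.** (a) $\mathcal E(\mathcal A_\delta)=o(n^3)$ for every $\delta>0$. (b) $\lim_{\delta\to0}\limsup_n\|f_\delta\|_{U^3}=0$.

**Theorem 2.** *Let $\boldsymbol N\sim\mathcal N(\boldsymbol 0,\boldsymbol V)$ and the $\zeta_w$ be independent, where $\zeta_w$ equals $1$ and $-1$ with probability $1/(2n)$ each and is otherwise zero. Under Conditions 1 and 2,*
$$\boldsymbol\Delta\approx\boldsymbol N+\sqrt n\sum_{w\ne0}\zeta_w\,\{\theta(S_j+w)\}_{j\le F}.$$

The defining relation is a subgroup, yet it acts as though each word entered it independently. In the example above, the aliasing error of a main effect tends to the difference of two independent Poisson variables of mean $\lambda/2$.

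Effect hierarchy implies Condition 2, up to a sharp threshold.

**Theorem 3.** *Let $b\to\infty$, let $d=d_n$, and put $\gamma_n=(d-\frac12\log_2b)/\sqrt{\log_2b}$.*

*(a) Suppose that $\gamma_n\to-\infty$, Condition 1 holds, and*
$$\sum_{w=(\eta,T):\,|T|>d}\min\{\theta(w)^2,1/n\}\to0. \tag{1}$$
*Then Condition 2 holds.*

*(b) If $\gamma_n\to+\infty$, then for suitable $K$ there are $\pm1$-valued potential outcomes that satisfy (1) and $\max_w|\theta(w)|=o(n^{-1/2})$, for which no $\sqrt n\{\hat\tau(S)-\tau(S)\}$ is asymptotically normal. The conclusion of Theorem 2 fails for them.*

For instance, interactions of order up to $0.49\log_2b$ may be arbitrary and may vary across blocks. A further $o(n)$ effects of any order may be added.

## 4 Confidence intervals

### 4.1 One fraction

Let $Y_u^{\rm obs}$ be the outcome in run $u$. The half-normal plot displays the absolute values of the $n$ contrasts
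$$D(\xi)=n^{-1/2}\sum_u\chi_\xi(u)Y_u^{\rm obs},\qquad\xi\in\mathbb F_2^r .$$
For fixed $\alpha\in(0,1)$, let $\hat q$ be the empirical $(1-\alpha)$-quantile of the $|D(\xi)|$. Consider the interval
$$\hat\tau(S)\pm\hat q/\sqrt n. \tag{2}$$
Put
$$\sigma^2=n^{-1}\sum_i\|R_i\|_2^2,\qquad \sigma_S^2=n^{-1}\sum_m\sum_{i\in[m]}\{\tau_i(S)-\tau_{[m]}(S)\}^2 .$$
For the single word $S$, $\boldsymbol V$ equals $\sigma^2-\sigma_S^2$, which has the form of Neyman's variance.

**Theorem 4.** *Assume Conditions 1 and 2 and $\liminf(\sigma^2-\sigma_S^2)>0$. Let $P_n$ be the probability that (2) covers $\tau(S)$.*

*(a) $\liminf P_n\ge1-2\alpha$.*

*(b) If $\sigma_S\to0$, then $P_n\to1-\alpha$.*

*(c) If $\sqrt n\{\hat\tau(S)-\tau(S)\}$ is asymptotically normal, then $\liminf P_n\ge1-\alpha$.*

*In case (c), moreover, $\hat q-\Phi^{-1}(1-\alpha/2)(\sigma^2+\|f_1\|_2^2)^{1/2}\to0$ in probability.*

The interval needs neither replication nor a choice of active effects. Under the condition of Corollary 1, it has the length of the oracle's Neyman interval. By part (a), replacing $\alpha$ with $\alpha/2$ guarantees level $1-\alpha$ in all cases. By Parseval's identity $\sum_S\sigma_S^2=\sigma^2$, so at most $\sigma^2/\varepsilon$ words have $\sigma_S^2>\varepsilon$.

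### 4.2 Several fractions, arbitrary interactions

A small change in the design removes Condition 2. Let $G\le M$ be a power of two, subdividing the blocks first if necessary. Divide the blocks into $G$ equal groups, and use an independent copy of the design with $n/G$ runs in each group.

Let $f^{(\nu)}$, $\theta^{(\nu)}$ and $D^{(\nu)}$ be the surface, effects and contrasts of group $\nu$, with the contrasts normalized by $(n/G)^{-1/2}$. The estimator is unchanged. Now let $\hat q$ be the $(1-\alpha)$-quantile, given the data, of
$$\Big|G^{-1/2}\sum_\nu\pm D^{(\nu)}(\xi_\nu)\Big|,$$
where the signs and the $\xi_\nu$ are independent and uniform.

**Theorem 5.** *Assume Condition 1, $G\to\infty$, $G/b\to0$, and $\max_\nu n^{-1}\sum_{i\in\text{group }\nu}\|Y_i\|_2^2\to0$. Then*
$$\boldsymbol\Delta\approx\boldsymbol N+\frac{\sqrt n}{G}\sum_{\nu}\sum_{w\ne0}\zeta_{\nu w}\{\theta^{(\nu)}(S_j+w)\}_{j\le F},$$
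*where all terms are independent and $\zeta_{\nu w}$ equals $1$ and $-1$ with probability $G/(2n)$ each and is otherwise zero. If $\liminf(\sigma^2-\sigma_S^2)>0$, parts (a)–(c) of Theorem 4 hold. If the groups have $o(n/G)$ nonzero effects in total, then $\boldsymbol\Delta\approx\mathcal N(\boldsymbol 0,\boldsymbol V)$.*

The moment conditions hold for all uniformly bounded potential outcomes. Since $G$ may grow arbitrarily slowly, this robustness costs only an arbitrarily slowly growing factor in the sparsity allowed for oracle efficiency.

## 5 Discussion

When the fraction is randomized, aliased interactions need not be assumed negligible. A sparse set of large effects disappears from the limit law. Under Condition 2, or with several fractions, the other effects form a noise whose distribution is estimated by the contrasts. The results survive conditioning on any event of probability tending to one. In particular, if $K^k=o(n)$ for a fixed $k$, one may discard single fractions of resolution at most $k$.

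The results are asymptotic and concern a fixed number of prespecified effects. The efficiency gain is in the limit law and the interval length; by Proposition 1, it does not appear in the exact variance. Bounded block sizes and unequal allocation, which Liu, Ren and Yang (2024) allow for fixed $K$, are not covered. We have also not classified the non-normal limits of a single fraction when Condition 2 fails.

## Supplementary Material

All the random vectors compared in the theorems have bounded second moments, so it suffices to compare characteristic functions pointwise. Throughout, $\boldsymbol t\in\mathbb R^F$ is fixed and $p=\boldsymbol t^{\mathsf T}\boldsymbol\chi$.

### S1 Reduction to a random affine subspace

The $U^3$ norm is a norm and is unchanged by multiplication by a character (Tao and Vu, 2006, Chapter 11). Put $Q(h,\xi)=\mathbb E_x\,g(x)g(x+h)\chi_\xi(x)$. Then $|Q|\le\|g\|_2^2$, and Parseval's identity gives
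$$\sum_\xi Q^2=\mathbb E_x\,g(x)^2g(x+h)^2,\qquad\mathbb E_hQ^2=\sum_w\hat g(w)^2\hat g(w+\xi)^2,\qquad\mathbb E_h\sum_\xi Q^4=\|g\|_{U^3}^8. \tag{S1}$$
In particular $\|g\|_{U^3}\le\|g\|_2$.

Consider sequences of functions $g$ with $\|g\|_2=O(1)$.

- The sequence is *Lindeberg* if $\mathbb E\,g^21(|g|>\varepsilon\sqrt n)\to0$ for all $\varepsilon>0$. Equivalently, $\|(|g|-\varepsilon\sqrt n)_+\|_2\to0$ for all $\varepsilon>0$.
- The sequence is *diffuse* if $\|g\|_\infty=o(\sqrt n)$ and $\max_w|\hat g(w)|=o(n^{-1/2})$.

By convexity, the Lindeberg property is preserved by sums, bounded multipliers and conditional averages. Under Condition 1, both $f$ and $(i,z)\mapsto R_i(z)$ are therefore Lindeberg.

**Lemma S1.** *A Lindeberg sequence $g$ has a truncation $g'$ with $\|g'\|_\infty=o(\sqrt n)$, $\|g-g'\|_2\to0$ and $\|g-g'\|_1=o(n^{-1/2})$. In particular, truncation changes the Fourier coefficients by $o(n^{-1/2})$ uniformly.*

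*Proof.* Choose $\varepsilon_n\to0$ so slowly that $\mathbb E\,g^21(|g|>\varepsilon_n\sqrt n)\le\varepsilon_n^2$ eventually. Set $g'=g1(|g|\le\varepsilon_n\sqrt n)$. Then $\|g-g'\|_1\le\varepsilon_n/\sqrt n$. ∎

Let $x_u=x_0+Au$ be a uniformly random affine map from $\mathbb F_2^r$ to the domain of $g$. Put $I_w=\chi_w(x_0)1(A^{\mathsf T}w=0)$ and
$$W(g)=n^{-1/2}\sum_u\{g(x_u)-\mathbb Eg\}=\sqrt n\sum_{w\ne0}\hat g(w)I_w,\qquad W^\circ(g)=\sqrt n\sum_{w\ne0}\hat g(w)\zeta_w .$$
Both are linear in $g$, with mean zero and variance $\|g-\mathbb Eg\|_2^2$. For linearly independent words, the $I_w$ are independent copies of $\zeta_w$. For any set $J$ of words, $P(I_w\ne0\text{ for all }w\in J)=n^{-\operatorname{rk}J}$.

For centered $g$ and $h$,
$$E\,W(g)W(h)^3=3\Big(1-\frac1n\Big)\mathbb E(gh)\|h\|_2^2+\frac{(n-1)(n-2)}n\sum_w\hat g(w)\hat h(w)^3+\frac{\mathbb E(gh^3)}n. \tag{S2}$$
The three terms come from two pairs of equal runs, four distinct runs with sum zero, and four equal runs. In every other case one factor is independent of the rest.

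**Lemma S2.** *Under Condition 1, $Ee^{\mathrm i\boldsymbol t^{\mathsf T}\boldsymbol\Delta}=e^{-\boldsymbol t^{\mathsf T}\boldsymbol V\boldsymbol t/2}\,Ee^{\mathrm iW(pf)}+o(1)$.*

*Proof.* Write $\boldsymbol t^{\mathsf T}\boldsymbol\Delta=X+U$, where
$$X=n^{-1/2}\sum_u\{(pf)(m(u),z_u)-\mathbb E\,pf\},\qquad U=n^{-1/2}\sum_ih_i(Z_i),\qquad h_i=pR_i-\mathbb E\,pR_i .$$

*The term $U$.* The array $h$ is centered in $z$, and also in $i$ within each block. Truncate it by Lemma S1 and center it again in both ways. By pairwise independence, this changes $U$ by $o(1)$ in $L^2$. We may thus assume $\|h\|_\infty=o(\sqrt n)$, with $v=n^{-1}\sum_i\|h_i\|_2^2=\boldsymbol t^{\mathsf T}\boldsymbol V\boldsymbol t+o(1)$.

Given $(a,B)$, $U$ is a stratified permutation statistic with doubly centered entries $c_{iu}=\{h_i(z_u)-\bar h_i\}/\sqrt n$. Here $\bar h_i$ is the average of $h_i(z_u)$ over the runs in the block of $i$. Its conditional variance is
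$$\hat v=\frac{\sum c_{iu}^2}{b-1}=\frac b{b-1}\Big\{\frac1n\sum_u\frac1b\sum_{i\in[m(u)]}h_i(z_u)^2-\frac1n\sum_i\bar h_i^2\Big\}.$$
The $z_u$ are pairwise independent. So the first term in braces has mean $v$ and variance at most $v\|h\|_\infty^2/n$, and the second has mean $v/b$. Hence $\hat v-v\to0$ in probability.

Theorem 1 of Tian, Yang and Ding (2025) bounds the Kolmogorov distance of such a standardized statistic from $\mathcal N(0,1)$ by $C\sum|c_{iu}|^3/(b\hat v^{3/2})$, with $C$ universal. This is at most $C\max|c_{iu}|/\hat v^{1/2}$. When $\hat v$ is small, both $E(e^{\mathrm iU}\mid a,B)$ and $e^{-\hat v/2}$ are within $\hat v/2$ of one. It follows that $E(e^{\mathrm iU}\mid a,B)-e^{-v/2}\to0$ in probability.

*The term $X$.* This is a function of $(a,B)$. The block component of a uniform affine map $\mathbb F_2^r\to\Gamma$ is onto except with probability at most $2^{s-r}=1/b$. When it is onto, an affine bijection of $\mathbb F_2^r$, depending on that component only, turns it into $m(\cdot)$. The treatment component remains uniform, and the sum over $u$ is unchanged. Thus $X$ and $W(pf)$ are within $1/b$ in total variation. ∎

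### S2 An eighth moment theorem

**Lemma S3.** *Let $\|g\|_2=O(1)$.*

*(a) If $\|g\|_\infty=O(\sqrt n)$ and $\max|\hat g|=O(n^{-1/2})$, then each moment of $W(g)$ is bounded.*

*(b) If $g$ is diffuse, then $EW(g)^8=105\|g\|_2^8+30\|g\|_{U^3}^8+o(1)$.*

*(c) If $g$ is diffuse and $\|g\|_{U^3}\to0$, then $W(g)\approx\mathcal N(0,\|g\|_2^2)$.*

*Proof.* We may assume that $\mathbb Eg=0$ and $\|g\|_2\le1$. Write $\Gamma$ for the domain of $g$, and let $\varepsilon$ be the larger of $\|g\|_\infty/\sqrt n$ and $\sqrt n\max|\hat g|$.

*Step 1: expansion over codes.* Given runs $u_1,\dots,u_k$, let $\mathcal C\subseteq\mathbb F_2^k$ be spanned by the all-ones vector $\boldsymbol 1$ and the $r$ vectors $(u_{1l},\dots,u_{kl})$. Coordinate by coordinate in $\Gamma$, the tuple $(x_{u_1},\dots,x_{u_k})$ consists of independent uniform elements of $\mathcal C$. With $\rho=\dim\mathcal C$, this gives
$$E\prod_ig(x_{u_i})=t(\mathcal C):=\mathbb E_{y\in\Gamma^\rho}\prod_{i=1}^kg(\ell_i(y)),$$
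where the linear forms $\ell_i\in\mathbb F_2^\rho$ are the columns of a generator matrix of $\mathcal C$. Exactly $n\prod_{j=0}^{\rho-2}(n-2^j)$ tuples of runs produce a given $\mathcal C$. Therefore
$$EW(g)^k=\sum_{\mathcal C\ni\boldsymbol 1}\{1+O(1/n)\}\,n^{\rho-k/2}\,t(\mathcal C). \tag{S3}$$

*Step 2: a bound for every code.* We use the covering and packing theorems of Edmonds (1965a, b). A finite family of vectors is a union of two independent subfamilies if and only if $|J|-2\operatorname{rk}J\le0$ for all subfamilies $J$. It contains two disjoint bases of its span if and only if $|J|-2\operatorname{rk}J$ is maximized by the whole family.

Choose a subfamily $J$ of the $\ell_i$ that maximizes $j_1=|J|-2\operatorname{rk}J\ge0$. Then $J$ contains two disjoint bases of its span. The Cauchy–Schwarz inequality applied to these bases gives
$$\mathbb E\prod_{i\in J}|g(\ell_i(y))|\le\|g\|_\infty^{j_1}.$$

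Condition on $\ell_i(y)$ for $i\in J$. The other $k'=k-|J|$ arguments have the form $\ell_i'(y')+\text{constant}$. Here $y'$ is uniform on $\Gamma^{\rho'}$ with $\rho'=\rho-\operatorname{rk}J$, and $\ell_i'$ is the image of $\ell_i$ modulo the span of $J$. By maximality of $J$, the $\ell_i'$ satisfy the covering condition. They are therefore the union of two bases $B_1$ and $B_2$, which share $j_2=2\rho'-k'$ indices.

By Fourier expansion, the conditional mean of $\prod_{i\notin J}g(\ell_i(y))$ is at most, in absolute value,
$$\sum_{(w_i):\ \sum w_i\otimes\ell_i'=0}\ \prod_{i\notin J}|\hat g(w_i)| .$$
The solutions $(w_i)$ are freely parametrized by their entries in $B_2\setminus B_1$, and also by their entries in $B_1\setminus B_2$. Bound each factor in $B_1\cap B_2$ by $\max|\hat g|$, and apply Cauchy–Schwarz to the other two groups. The sum is then at most $(\max|\hat g|)^{j_2}$. Since $2\rho-k=j_2-j_1$,
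$$n^{\rho-k/2}|t(\mathcal C)|\le\varepsilon^{j_1+j_2}.$$
This proves (a). From now on $\varepsilon\to0$, so only codes with $j_1=j_2=0$ matter. For these, $k=2\rho$ and the whole family is a disjoint union of two bases.

*Step 3: the remaining codes.* After reordering, $\mathcal C=\{(v,Pv):v\in\mathbb F_2^\rho\}$ for an invertible matrix $P$. Then
$$t(\mathcal C)=\mathbb E_y\Psi(y)\prod_{l\le\rho}g(y_l),\qquad\Psi(y)=\prod_{j\le\rho}g((Py)_j).$$
Fix $l$, and let $y'$ collect the variables other than $y_l$. Two applications of Cauchy–Schwarz give
$$t(\mathcal C)^4\le\mathbb E_{h,y_l}\{\mathbb E_{y'}\Psi(y_l,y')\Psi(y_l+h,y')\}^2 .$$
Apply Parseval's identity in $y_l$ and change variables to $Py$. With $\mu_j=P_{jl}$ and $\mu_j'=(P^{-1})_{lj}$, this becomes
$$t(\mathcal C)^4\le\mathbb E_h\sum_\xi\prod_{j\le\rho}Q(\mu_jh,\mu_j'\xi)^2. \tag{S4}$$
Every factor is at most one. Because $P^{-1}P$ is the identity, an odd number of indices $j$ have $\mu_j=\mu_j'=1$.

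Suppose that $P^{-1}\ne P^{\mathsf T}$, and choose $l$ with $\mu\ne\mu'$. The product in (S4) contains $Q(h,\xi)^2$ and one of $Q(h,0)^2$ and $Q(0,\xi)^2$. By (S1), $\sum_\xi Q^2\le\|g\|_\infty^2$ for each $h$, and $\mathbb E_hQ^2\le\max\hat g^2$ for each $\xi$. In both cases $t(\mathcal C)^4\le\|g\|_\infty^2\max\hat g^2\le\varepsilon^4$.

Otherwise $P^{-1}=P^{\mathsf T}$, which means that $\mathcal C$ is self-dual. Every self-dual code contains $\boldsymbol 1$, so (S3) becomes
$$EW(g)^k=\sum_{\mathcal C\text{ self-dual}}t(\mathcal C)+o(1).$$
If such a $P$ is not a permutation matrix, some column has at least three ones. Then (S4) and (S1) give $t(\mathcal C)^4\le\|g\|_{U^3}^8$. If $P$ is a permutation matrix, $\mathcal C$ consists of the vectors constant on the pairs of a perfect matching, and $t(\mathcal C)=\|g\|_2^k$. Each perfect matching gives exactly one such code. The method of moments now proves (c).

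The self-dual codes of length eight are the 105 matching codes and the 30 coordinate permutations of the extended Hamming code (MacWilliams and Sloane, 1977, Chapter 19). The latter is the space of affine functions on $\mathbb F_2^3$, so $t(\mathcal C)=\|g\|_{U^3}^8$ for it. This proves (b). ∎

### S3 Proofs of Theorem 1 and Corollary 1

*A consequence of sparsity.* Suppose that $|\mathcal A_\delta|=o(n)$ for all $\delta>0$. Choose $\delta_n\to0$ with $|\mathcal A_{\delta_n}|=o(n)$. Then
$$\|f-f_{\delta_n}\|_\infty\le|\mathcal A_{\delta_n}|^{1/2}\|f\|_2=o(\sqrt n),\qquad\|f_1-f_{\delta_n}\|_2^2\le|\mathcal A_{\delta_n}|/n\to0.$$
Also $W(p(f-f_{\delta_n}))\ne0$ with probability at most $F|\mathcal A_{\delta_n}|/n$. The first bound shows that $f_{\delta_n}$ is Lindeberg. Lemma S1 therefore gives a diffuse $f^*$ with
$$\|f^*-f_1\|_2\to0,\qquad W(pf)=W(pf^*)+o_P(1). \tag{S5}$$

*(B) implies (C).* The function $pf^*$ is diffuse, its $U^3$ norm tends to zero, and $\|pf^*\|_2^2=\boldsymbol t^{\mathsf T}\boldsymbol\Lambda\boldsymbol t+o(1)$. Apply Lemmas S2 and S3(c). That (C) implies (A) is trivial.

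*(A) implies sparsity.* By Lemma S2, every subsequential limit of $W(\chi_Sf)$ has a characteristic function that is a ratio of normal characteristic functions. Every such limit is therefore normal. It is centered because the second moments are bounded.

Suppose that $|\mathcal A_\delta|\ge\lambda n$ along a subsequence, with $\delta,\lambda>0$. Truncate $\chi_Sf$ by Lemma S1 and center it. This gives $g$ with $\|g\|_2^2\le C$, $\|g\|_\infty=o(\sqrt n)$ and $W(g)=W(\chi_Sf)+o_P(1)$. Eventually at least $\lambda n-1$ coefficients of $g$ exceed $\delta/(2\sqrt n)$ in absolute value.

For an integer $L$, let $h_L$ retain the Fourier terms of $g$ with $\sqrt n|\hat g(w)|\le L$. At most $Cn/L^2$ terms are dropped, and $\|g-h_L\|_\infty\le C\sqrt n/L$. Thus, for all large $L$,
$$\liminf_n\ n\sum_w\hat h_L(w)^4\ge\kappa:=\lambda\delta^4/32,\qquad P\{W(g)\ne W(h_L)\}\le C/L^2.$$
The functions $g-h_L$ and $h_L$ have disjoint Fourier supports. So (S2) gives
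$$|E\,W(g-h_L)W(h_L)^3|=n^{-1}|\mathbb E(g-h_L)h_L^3|\le C\|h_L\|_\infty^2/n\le C^3/L^2+o(1).$$

Pass to a subsequence along which, for each $L$, the pair $(W(g),W(h_L))$ converges in law to some $(X,X_L)$ and $\|h_L\|_2^2\to v_L$. The $v_L$ increase to a finite limit $v$. By Lemma S3(a), all powers of $W(h_L)$ are uniformly integrable, and so is $W(g)W(h_L)^3$. Using (S2) again,
$$EX_L^2=v_L,\qquad EX_L^4\ge3v_L^2+\kappa,\qquad EXX_L^3\ge EX_L^4-C^3/L^2 .$$
Hölder's inequality yields $(EX^4)^{1/4}\ge(EX_L^4)^{1/4}-C^3\kappa^{-3/4}L^{-2}$. Letting $L\to\infty$ gives $EX^4\ge3v^2+\kappa$. On the other hand, $P(X\ne X_L)\le C/L^2$, so $EX^2\le v$ by Fatou's lemma. Hence $EX^4>3(EX^2)^2$, which contradicts normality.

*(A) implies $\|f_1\|_{U^3}\to0$.* We may now use (S5). The sequence $W(\chi_Sf^*)$ has only centered normal limits, and all its moments are bounded. Its eighth moment minus $105\|f^*\|_2^8$ therefore tends to zero. Lemma S3(b) gives $\|f^*\|_{U^3}\to0$, and $\|f_1-f^*\|_{U^3}\le\|f_1-f^*\|_2\to0$. ∎

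*Corollary 1.* Put $\kappa_n=\sum_w\min\{\theta(w)^2,1/n\}=\|f_1\|_2^2+|\mathcal A_1|/n$. For $\delta\le1$ we have $|\mathcal A_\delta|\le n\kappa_n/\delta^2$. So $\kappa_n\to0$ implies (B) and $\boldsymbol\Lambda\to\boldsymbol 0$. Conversely, $\boldsymbol\Delta\approx\mathcal N(\boldsymbol 0,\boldsymbol V)$ implies (B) and (C). Hence $|\mathcal A_1|=o(n)$ and $\Lambda_{11}=\|f_1\|_2^2\to0$. ∎

### S4 Proof of Theorem 2

If complex numbers $\psi_w$ satisfy $|1+\psi_w|\le1$, then $|1+x\psi_w|\le1$ for $x\in[0,1]$. Taylor's formula for $\prod_w(1+x\psi_w)$ therefore gives
$$\Big|\prod_w(1+\psi_w)-\sum_{|J|<k}\prod_{w\in J}\psi_w\Big|\le\sum_{|J|=k}\prod_{w\in J}|\psi_w|. \tag{S6}$$

**Lemma S4.** *Let $\mathcal A$ be a set of nonzero words with $|\mathcal A|\le\lambda n$ for a constant $\lambda$, and $\mathcal E(\mathcal A)=o(n^3)$. Let $\hat g$ be supported on $\mathcal A\cup\{0\}$. Let $h$ be diffuse with $\|h\|_{U^3}\to0$. Then $Ee^{\mathrm iW(g+h)}-Ee^{\mathrm iW^\circ(g+h)}\to0$.*

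*Proof.* Put $c_w=\sqrt n\,\hat g(w)$, $\beta_w=(\cos c_w-1)/n$ and $\beta=\sum_{w\in\mathcal A}\beta_w$. We have $\sqrt n\,\hat h(w)=o(1)$ uniformly, and hence $\sum_{w\in\mathcal A}\hat h(w)^2\to0$. Independence of the $\zeta_w$ gives
$$Ee^{\mathrm iW^\circ(g+h)}=\exp(\beta-\|h\|_2^2/2)+o(1).$$
For $W$, write $e^{\mathrm iW(g)}=\prod_{w\in\mathcal A}(1+\psi_w)$ with $\psi_w=e^{\mathrm ic_wI_w}-1$, so that $|\psi_w|\le2|I_w|$. Fix $j$, and consider the sets $J\subseteq\mathcal A$ of size $j$.

*Linearly dependent sets.* Let $\varrho(x)$ count the ordered pairs in $\mathcal A$ with sum $x$. Then $\sum_x\varrho(x)^2=\mathcal E(\mathcal A)$, so
$$\max_x\sum_{w\in\mathcal A}\varrho(w+x)\le\{|\mathcal A|\,\mathcal E(\mathcal A)\}^{1/2}=o(n^2).$$
For each $k\ge2$, it follows that $o(n^k)$ of the $k$-tuples in $\mathcal A$ have their sum in $\mathcal A$.

A dependent set $J$ of rank $\rho$ is determined by a basis up to $O(1)$ choices. One of its elements is a sum of at least two basis elements. There are therefore $o(n^\rho)$ such sets, and
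$$\sum_{J\text{ dependent}}E\prod_{w\in J}|\psi_w|\le2^j\sum_{J\text{ dependent}}n^{-\operatorname{rk}J}\to0. \tag{S7}$$

*Linearly independent sets.* We have $\sum_w\widehat{h^2}(w)^2=\|h\|_4^4=o(n)$. Choose $\varepsilon_n\to0$ so slowly that $\mathcal B=\{w:|\widehat{h^2}(w)|>\varepsilon_n\}$ has $o(n)$ elements. Call an independent set $J$ *good* if no nonzero element of its span lies in $\mathcal B$. At most $2^j|\mathcal A|^{j-1}|\mathcal B|=o(n^j)$ independent sets are not good, and each has $E\prod|\psi_w|\le(2/n)^j$.

Let $J$ be good, and condition on prescribed values $I_w=\pm1$ for $w\in J$. Then $u\mapsto x_u$ is a uniform affine map into a coset $\Gamma'$ of codimension $j$. Identify $\Gamma'$ affinely with a vector space, and let $h'$ be the restriction of $h$ to it. It has three properties.

- Each Fourier coefficient of $h'$, including its mean, is a signed sum of $2^j$ coefficients of $h$. So $h'$ is diffuse, and conditionally $W(h)=W(h')+o(1)$.
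- The indicator $1_{\Gamma'}$ is an average of signed characters. So $\|h'\|_{U^3}=2^{j/2}\|h1_{\Gamma'}\|_{U^3}\le2^{j/2}\|h\|_{U^3}\to0$.
- $\|h'\|_2^2=\sum_{w\in\operatorname{span}J}\pm\widehat{h^2}(w)=\|h\|_2^2+o(1)$.

By Lemma S3(c), the conditional mean of $e^{\mathrm iW(h)}$ is $e^{-\|h\|_2^2/2}+o(1)$. This holds for every sequence of good sets and signs, and hence uniformly. Summing over signs and over all $J$ gives
$$\sum_{|J|=j}E\Big\{e^{\mathrm iW(h)}\prod_{w\in J}\psi_w\Big\}=e^{-\|h\|_2^2/2}\sum_{|J|=j}\prod_{w\in J}\beta_w+o(1)=e^{-\|h\|_2^2/2}\frac{\beta^j}{j!}+o(1).$$
By (S7), the right side of (S6) has mean at most $(2\lambda)^k/k!+o(1)$. Also $|\beta|\le2\lambda$. Let $n\to\infty$ and then $k\to\infty$. ∎

*Proof of Theorem 2.* We first show that $f_\delta$ is Lindeberg for each fixed $\delta$. For $L>\delta$,
$$\|f-f_L\|_\infty\le\sqrt n\,\|f\|_2^2/L,\qquad\|f_L-f_\delta\|_4^4\le L^4n^{-2}\mathcal E(\mathcal A_\delta)=o(n).$$
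The second bound makes $f_L-f_\delta$ Lindeberg. Since $L$ is arbitrary, the first then makes $f-f_\delta$ Lindeberg, and hence $f_\delta$ is Lindeberg too.

It suffices to work along a subsequence on which $\|f_{1/k}\|_2^2\to v_k$ for every integer $k$. The $v_k$ decrease to a limit $v_\infty$. Choose $k_n\to\infty$ so slowly that $f_{1/k_n}$ is Lindeberg, its squared norm tends to $v_\infty$, and its $U^3$ norm tends to zero. The last requirement can be met by Condition 2(b). Lemma S1 then gives a diffuse $f^*$ with
$$\|f^*\|_{U^3}\to0,\qquad\|f_{1/k}-f^*\|_2^2\to v_k-v_\infty\quad\text{for each }k.$$

Apply Lemma S4 to $g=p(f-f_{1/k})$ and $h=pf^*$. The support of $\hat g$ lies in $F$ translates of $\mathcal A_{1/k}$, so it has $O(n)$ elements. Since $\mathcal E(\mathcal A)=\|\sum_{w\in\mathcal A}\chi_w\|_4^4$, the triangle inequality bounds $\mathcal E$ of this support by $F^4\mathcal E(\mathcal A_{1/k})=o(n^3)$. The remainder is $pf-g-h=p(f_{1/k}-f^*)$. Hence
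$$\limsup_n|Ee^{\mathrm iW(pf)}-Ee^{\mathrm iW^\circ(pf)}|\le2\sum_j|t_j|\,(v_k-v_\infty)^{1/2}.$$
Let $k\to\infty$. Lemma S2 and the identity $\widehat{pf}(w)=\sum_jt_j\theta(S_j+w)$ complete the proof. ∎

### S5 Proof of Theorem 3

We use two inverse theorems.

(I) If $|\mathcal A|\le Cn$ and $\mathcal E(\mathcal A)\ge cn^3$, then some coset $H$ of a subspace satisfies $|H|\le C'n$ and $|H\cap\mathcal A|\ge c'n$. The positive constants $c'$ and $C'$ depend only on $c$ and $C$. This is the Balog–Szemerédi–Gowers theorem followed by Ruzsa's theorem for groups of bounded exponent (Tao and Vu, 2006, Chapters 2 and 5).

(II) If $\|g\|_2=1$ and $\|g\|_{U^3}^8\ge c$, then $|\mathbb E\,g\bar\varphi|^2\ge c^{C_0}$ for some stabilizer state $\varphi$, normalized by $\|\varphi\|_2=1$. Here $C_0$ is universal (Arunachalam, Bravyi and Dutt, 2024). The Fourier transform of a stabilizer state is again a stabilizer state, so $|\hat\varphi|=|H|^{-1/2}1_H$ for a coset $H$ (Dehaene and De Moor, 2003).

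*Part (a).* Let $\mathcal L=\{(\eta,T):|T|\le d\}$. For fixed $c>0$, we claim that
$$\max_{H\text{ a coset},\ |H|\ge cn}|H\cap\mathcal L|/|H|\to0. \tag{S8}$$
Indeed, the $T$-component of a uniform element of $H$ is uniform on a coset of dimension $k\ge\log_2(cb)$. Some $k$ of its coordinates are independent fair bits. Chebyshev's inequality and $\gamma_n\to-\infty$ give (S8).

It suffices to consider $\delta\le1$. By (1), $|\mathcal A_\delta\setminus\mathcal L|=o(n)$. Since $|\mathcal A_\delta|=O(n)$, we have $\mathcal E(\mathcal A_\delta\cap\mathcal L)=\mathcal E(\mathcal A_\delta)-o(n^3)$. If Condition 2(a) failed, applying (I) to $\mathcal A_\delta\cap\mathcal L$ would contradict (S8).

Let $g$ retain the Fourier terms of $f_\delta$ in $\mathcal L$. By (1), $\|f_\delta-g\|_2\to0$. Suppose that $\|g\|_{U^3}$ stays away from zero along a subsequence. Then (II) gives cosets $H$ and a constant $c>0$ with
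$$c\le|H|^{-1/2}\sum_{w\in H\cap\mathcal L}|\hat g(w)|\le\min\Big\{\delta\Big(\frac{|H|}n\Big)^{1/2},\ \|f\|_2\Big(\frac{|H\cap\mathcal L|}{|H|}\Big)^{1/2}\Big\}.$$
This also contradicts (S8). Thus $\|f_\delta\|_{U^3}\to0$.

*Part (b).* Choose $K$ even so that $K-\log_2b$ tends to infinity and is $o(\sqrt{\log b})$. Put $q(x)=x_1x_2+x_3x_4+\cdots$, and let $Y_i(z)=(-1)^{q(m)+q(z)}$ for $i\in[m]$. Then
$$\max_w|\theta(w)|=2^{-\lfloor s/2\rfloor-K/2}=o(n^{-1/2}),\qquad\sum_\eta\theta(\eta,T)^2=2^{-K}\quad\text{for every }T.$$
The sum in (1) is at most $P\{\mathrm{Bin}(K,1/2)>d\}$, which tends to zero. Eventually $f_1=f$, and $\|f\|_{U^3}=1$ because third differences of a quadratic vanish. Theorem 1 rules out normality. The approximating vector in Theorem 2 is asymptotically normal here, since its summands are uniformly small. ∎

### S6 Proof of Theorem 4

We use the two-copy device of Hoeffding (1952). Add two inert factors, on which no potential outcome depends. Conditions 1 and 2 are unaffected. Let $D_1$ and $D_2$ be $\sqrt n$ times the estimated main effects of these factors. Given the original data, they are independent copies of $\pm D(\xi)$, with uniform sign and uniform $\xi$.

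Apply Theorem 2 to the two inert main effects. Their matrix $\boldsymbol V$ is $\sigma^2$ times the identity, and the two aliasing sums involve disjoint sets of words. Thus $(D_1,D_2)$ is approximated by two independent copies of
$$\mathcal N(0,\sigma^2)+\sqrt n\sum_w\zeta_w\theta(w).$$
The error $\sqrt n\{\hat\tau(S)-\tau(S)\}$ is approximated by
$$\mathcal N(0,\sigma^2-\sigma_S^2)+\sqrt n\sum_{w\ne S}\zeta_w\theta(w).$$
The two sums differ with probability at most $1/n$.

Pass to a subsequence along which $\sigma$, $\sigma_S$ and the law of these sums converge. The error tends in law to some $X$. The pair $(D_1,D_2)$ tends to two independent copies of $X+N'$, where $N'\sim\mathcal N(0,\lim\sigma_S^2)$ is independent of $X$. Both $X$ and $X+N'$ have a nondegenerate normal component, so they have positive densities.

For each $x$, the mean of $P(|D_1|\le x\mid\text{data})$ tends to $P(|X+N'|\le x)$, and its second moment tends to the square of this number. Hence $\hat q$ tends in probability to the unique $q$ with $P(|X+N'|>q)=\alpha$. It follows that $P_n\to P(|X|\le q)$.

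Symmetry of $N'$ gives $P(|X+N'|>q)\ge P(|X|>q)/2$, which proves (a). In case (b), $N'=0$. In case (c), $X$ and $X+N'$ are centered normal variables, and the first has the smaller variance. By Theorem 1, the second has variance $\lim(\sigma^2+\|f_1\|_2^2)$. ∎

### S7 Proof of Theorem 5

Put $n'=n/G$. The treatment of $U$ in Lemma S2 used only the uniformity and pairwise independence of the $z_u$, so it still applies. At a total variation cost of at most $G/b$, the other term becomes a sum of independent variables
$$X_\nu=\sum_uy_\nu(x_u),\qquad y_\nu=n^{-1/2}(pf^{(\nu)}-\mathbb E\,pf^{(\nu)}).$$
Each uses its own uniform affine map with $n'$ runs. In Fourier form, $X_\nu=\sum_{w\neq0}c_wI_w$ with $c_w=n'\hat y_\nu(w)$. Let $X_\nu^\circ=\sum_{w\ne0}c_w\zeta_{\nu w}$.

Apply Lemma S1 to $(\nu,x)\mapsto f^{(\nu)}(x)$. This changes $\sum X_\nu$ and $\sum X_\nu^\circ$ by $o(1)$ in $L^2$, and lets us assume $\max_\nu\|y_\nu\|_\infty\le\varepsilon\to0$. The variances $v_\nu=n'\|y_\nu\|_2^2$ satisfy $\sum v_\nu=O(1)$ and $\max v_\nu\to0$. It therefore suffices to show that, for $v_\nu,\varepsilon\le1$ and a universal $C$,
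$$|Ee^{\mathrm iX_\nu}-Ee^{\mathrm iX_\nu^\circ}|\le Cv_\nu(v_\nu^{1/6}+\varepsilon). \tag{S9}$$

Drop the index $\nu$, and assume $v>0$. Put $\delta=v^{1/6}$, $\mathcal A=\{w:|c_w|>\delta\}$ and $\pi=|\mathcal A|/n'$. Since $v=\sum c_w^2/n'$, we have $\pi\le v^{2/3}$. Write $X=X'+X''$, where $X'$ is the sum over $\mathcal A$. Then
$$e^{\mathrm iX}-1=(e^{\mathrm iX'}-1)+(e^{\mathrm iX''}-1)+(e^{\mathrm iX'}-1)(e^{\mathrm iX''}-1).$$

For the first term, (S6) with $k=2$ and pairwise independence of the $I_w$ show that its mean is $\sum_{w\in\mathcal A}(\cos c_w-1)/n'+O(\pi^2)$.

For the third term, averaging first over $x_0$ gives $E(X''^2\mid I_w\ne0)\le v$ for $w\in\mathcal A$. Its absolute mean is thus at most $2\sum_{w\in\mathcal A}E|I_wX''|\le2\pi\sqrt v\le 2v^{7/6}$.

For the second term, the function summed in $X''$ is bounded by $\varepsilon+\sum_{w\in\mathcal A}|c_w|/n'\le\varepsilon+v/\delta$. By (S2),
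$$EX''^4\le3v^2+\delta^2v+(\varepsilon+v/\delta)^2v.$$
Cauchy–Schwarz gives $E|X''|^3=O\{v(\delta+\varepsilon)\}$. By Taylor expansion, the second term has mean $\sum_{w\notin\mathcal A}(\cos c_w-1)/n'+O\{v(\delta+\varepsilon)\}$.

Finally, $Ee^{\mathrm iX^\circ}=1+\sum_w(\cos c_w-1)/n'+O(v^2)$. This proves (S9), and with it the approximation.

The proof of Theorem 4(a)–(c) now applies. Given the data, an inert factor has scaled estimate $G^{-1/2}\sum_\nu\pm D^{(\nu)}(\xi_\nu)$. The two aliasing sums in that proof differ with probability at most $G^2/n\le G/b\to0$. If there are $o(n/G)$ nonzero effects in total, the aliasing sum vanishes with probability tending to one. ∎

## References

Arunachalam, S., Bravyi, S. and Dutt, A. (2024). A note on polynomial-time tolerant testing stabilizer states. arXiv:2410.22220.

Bittel, L. and Leone, L. (2025). Operational interpretation of the stabilizer entropy. arXiv:2507.22883.

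Box, G. E. P. and Hunter, J. S. (1961). The $2^{k-p}$ fractional factorial designs. *Technometrics* 3.

Charikar, M., Chen, K. and Farach-Colton, M. (2002). Finding frequent items in data streams. *Proc. ICALP*.

Chen, X. (2026). The precision of fractional factorial designs under randomization. arXiv:2611.01949.

Daniel, C. (1959). Use of half-normal plots in interpreting factorial two-level experiments. *Technometrics* 1.

Dasgupta, T., Pillai, N. S. and Rubin, D. B. (2015). Causal inference from $2^K$ factorial designs by using potential outcomes. *J. R. Stat. Soc. B* 77.

Dehaene, J. and De Moor, B. (2003). Clifford group, stabilizer states, and linear and quadratic operations over GF(2). *Phys. Rev. A* 68.

Dempster, A. P. (1960). Random allocation designs I. *Ann. Math. Statist.* 31.

Edmonds, J. (1965a). Minimum partition of a matroid into independent subsets. *J. Res. Nat. Bur. Standards* 69B.

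Edmonds, J. (1965b). Lehman's switching game and a theorem of Tutte and Nash-Williams. *J. Res. Nat. Bur. Standards* 69B.

Ehrenfeld, S. and Zacks, S. (1961). Randomization and factorial experiments. *Ann. Math. Statist.* 32.

Finney, D. J. (1945). The fractional replication of factorial arrangements. *Ann. Eugenics* 12.

Fisher, R. A. (1942). The theory of confounding in factorial experiments in relation to the theory of groups. *Ann. Eugenics* 11.

Gross, D., Nezami, S. and Walter, M. (2021). Schur–Weyl duality for the Clifford group with applications. *Comm. Math. Phys.* 385.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23.

Lenth, R. V. (1989). Quick and easy analysis of unreplicated factorials. *Technometrics* 31.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112.

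Liu, H., Ren, J. and Yang, Y. (2024). Randomization-based joint central limit theorem and efficient covariate adjustment in randomized block $2^K$ factorial experiments. *J. Amer. Statist. Assoc.* 119. arXiv:2103.04050.

MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland.

Pan, Z. and Owen, A. B. (2023). Super-polynomial accuracy of one dimensional randomized nets using the median-of-means. *Math. Comp.* 92.

Pashley, N. E. and Bind, M.-A. C. (2023). Causal inference for multiple treatments using fractional factorial designs. *Canad. J. Statist.* 51.

Satterthwaite, F. E. (1959). Random balance experimentation. *Technometrics* 1.

Shi, L. and Ding, P. (2022). Berry–Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes. arXiv:2209.12345.

Tao, T. and Vu, V. (2006). *Additive Combinatorics*. Cambridge University Press.

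Tian, P., Yang, F. and Ding, P. (2025). Stratified permutational Berry–Esseen bounds and their applications to statistics. arXiv:2503.13986.
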